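# Optimal contracts for matchings: hardness, and a subexponential bound on critical values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dütting, Feldman and Gal-Tzur asked for a polynomial-time algorithm or a hardness result for optimal contracts with matching-based rewards. We show that there is no polynomial-time algorithm unless FPT = W[SAT], and so none unless FPT = W[1]. The same holds for the mean-risk and minimum-product path problems in acyclic graphs. We also prove, unconditionally, that parametric bipartite matching has at most $2^{O(\sqrt n\log^{3/2}n)}$ breakpoints. This improves the $2^{O(n)}$ bound of Hrubeš and Yehudayoff on shadows of the Birkhoff polytope, and it gives a subexponential exact algorithm for the contract problem.

## 1. Introduction

### The problem

A *matching-based contract instance* [DFG] is a bipartite graph with rewards $f_e\ge0$ and costs $c_e\ge0$ on its edges. For an edge set $S$, let $c(S)=\sum_{e\in S}c_e$, and let $f(S)\le1$ be the largest total reward of a matching contained in $S$.

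The principal offers a share $\alpha\in[0,1]$. The agent chooses $S$ to maximize $\alpha f(S)-c(S)$, breaking ties in the principal's favor. The principal wants to maximize $(1-\alpha)f(S)$.

The breakpoints of the agent's optimal utility, as a function of $\alpha$, are the *critical values*. Some optimal contract is $0$ or a critical value [DEFK].

### Previous results

**Contracts.** Polynomial-time exact algorithms are known for classes of rewards with polynomially many critical values [DEFK, DFG, BDFS]. With demand queries there is an FPTAS [DEFK2]. The NP-hardness proof in [DEFK] uses rewards for which the agent's own problem is hard. The exponential lower bounds of [DFGR] allow demand queries, but they concern oracle and communication models.

For matchings, the input is explicit and the agent's problem is easy, yet there can be superpolynomially many critical values [DFG]. That paper asks for either a polynomial-time algorithm or a hardness result.

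**Parametric matching.** Let $\sigma_n$ be the largest number of vertices of a planar projection of the Birkhoff polytope, the convex hull of the $n\times n$ permutation matrices. The best bounds I know are
$$n^{\Omega(\log n)}\le\sigma_n\le2^{O(n)}.$$
The lower bound comes from Carstensen [Car] and Mulmuley–Shah [MS]. The upper bound is due to Hrubeš and Yehudayoff [HY], who ask for the true order of growth.

**Nonlinear path problems.** Nikolova, Kelner, Brand and Mitzenmacher [NKBM] solve risk-averse Gaussian routing in time $n^{O(\log n)}$, using Gusfield's bound on parametric shortest paths (see [GR]). The same method minimizes a product of two nonnegative path costs, a problem that also has an FPTAS [KW]. I know of no earlier hardness result or polynomial-time exact algorithm for either problem.

### New results

**Theorem 1.** Let $\Phi$ be a Boolean formula with $\nu$ variables and size $s$. In time $s^{O(1)}2^{O(\sqrt\nu)}$ one can construct an instance of each problem below whose optimal value determines whether $\Phi$ is satisfiable. All numbers have $O(\nu+\log s)$ bits.

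- **(a)** Find an optimal contract for matching-based rewards.
- **(b)** In an acyclic digraph with positive arc means $\mu_e$ and variances $v_e$, find a source–sink path minimizing $\mu(P)+\sqrt{v(P)}$. The same instance works for maximizing the probability of meeting a deadline, with independent Gaussian arc lengths and a deadline above every path's mean.
- **(c)** In an acyclic digraph with positive arc costs $a_e,b_e$, find a source–sink path minimizing $a(P)\,b(P)$.

**Corollary 2.** Consider any one of these problems, with input length $N$.

1. A polynomial-time algorithm would imply FPT = W[SAT], and hence FPT = W[1] = W[2] = ⋯. It would also solve formula satisfiability in time $s^{O(1)}2^{O(\sqrt\nu)}$.
2. An $N^{o(\log N)}$-time algorithm would detect cliques of size $O(\log n)$ in $n$-vertex graphs in time $n^{o(\log n)}$.

So $N^{\Theta(\log N)}$ is the exact complexity of (b) and (c) if logarithmic cliques require time $n^{\Omega(\log n)}$. Those two problems cannot be NP-hard unless NP has quasi-polynomial algorithms.

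I do not assume the Exponential Time Hypothesis, which two recent preprints claim to refute, as reported in [Gas]. Theorem 1 is an unconditional reduction. As far as I know, a $2^{o(\nu)}$ algorithm for 3-SAT is not known to imply any of the conclusions in Corollary 2.

**Theorem 3.** Take a bipartite graph with $n$ vertices on each side that has a perfect matching, and real edge weights $w_\lambda=a+\lambda b$. The minimum weight of a perfect matching, as a function of $\lambda$, has at most $2^{O(\sqrt n\log^{3/2}n)}$ linear pieces.

Consequently $\sigma_n\le2^{O(\sqrt n\log^{3/2}n)}$, and an optimal matching-based contract on $n$ vertices can be computed in time $2^{O(\sqrt n\log^{3/2}n)}N^{O(1)}$.

### Techniques and related methods

One step in the proof of Theorem 3 resembles the method of Hoefer, Schecker and Schewior [HSS] for exploration contracts, developed concurrently in [EFS]. Their agent has exponentially many policies, but his behavior is governed by comparisons among a small family of indices. They cut the parameter line wherever a comparison changes. Between cuts, the set of best responses is constant.

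We make similar cuts for matchings, which have no index rule. Our indices are the alternating weights of short cycles. Between cuts they determine the optimum apart from choices made on small separators. The proof also uses Tardos's variable-fixing argument [Tar] and ball growing [Awe]. Short cycles play a related role in [FGT].

Theorem 1 shows that the search over critical values cannot be shortcut. We make all the relevant critical values almost equally good for the principal, and then improve those that encode satisfying assignments. This is an explicit counterpart of the equal-revenue oracle construction in [DFGR]. The three-block recursion in Section 2 is modeled on [Car, MS]; the new feature is that it produces an exact parabola with no gaps. Reducing a product objective to a parabola test follows Matsui [Mat].

## 2. A small network that draws a parabola

A *network* is an acyclic digraph whose arcs have rational labels $(x_e,y_e)$. For a path $P$, let $X(P)=\sum_{e\in P}x_e$ and $Y(P)=\sum_{e\in P}y_e$, and put
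$$q_P(\lambda)=\lambda^2-2X(P)\lambda+Y(P).$$
A path is *shortest at $\lambda$* if it minimizes $q_P(\lambda)$ among source–sink paths. This is an ordinary shortest path problem with arc lengths $y_e-2\lambda x_e$.

We use three facts.

- A single arc labeled $(m,m^2)$ has $q(\lambda)=(\lambda-m)^2$.
- If networks are joined in series, with labels scaled by weights $\theta_i$ that sum to $1$, then $q_P=\sum_i\theta_iq_{P_i}$. Here the $q_{P_i}$ are computed before scaling.
- An additional arc labeled $(0,-\kappa)$ subtracts $\kappa$ from $q_P$.

For $d\ge0$ let $\varphi(d)=\min\{d^2,\ d^2/2+1\}$. This function is increasing, is at least $d^2/2$, and equals $d^2$ for $d\le1$.

**Definition.** A network with one source and one sink *represents* a finite set $S\subset\mathbb R$ if:

- for each $m\in S$, some source–sink path has $q_P(\lambda)=(\lambda-m)^2$;
- every source–sink path satisfies $q_P(\lambda)\ge\varphi(\operatorname{dist}(\lambda,S))$ for all $\lambda$.

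Parallel composition represents the union of the represented sets.

If a network represents $S$ and $p\ge1$, we can also represent $pS+r$. Replace each label $(x,y)$ by $(px,\ p^2y+2prx)$, and prepend an arc labeled $(r,r^2)$. This turns $q(\lambda)$ into $p^2q((\lambda-r)/p)$, and $p^2\varphi(d/p)\ge\varphi(d)$.

**Lemma 4.** Let $R_k=2^{4k^2+2k}$. In time $2^{O(k)}$ one can construct a network representing $\{0,1,\dots,R_k-1\}$. Its labels are dyadic rationals with $O(k^2)$ bits.

**Proof.** Write $R=R_k$, $I=[0,R-1]$ and $\rho(\lambda)=\operatorname{dist}(\lambda,I)$. Set
$$W_j=256^j,\qquad h_0=1,\qquad h_{j+1}=64W_jh_j,$$
so that $h_k=R$. For an integer offset $o$ with $|o|\le2h_j$, define
$$\Lambda_j(o)=\{o+h_ju:\ u\in\mathbb Z,\ 0\le u<R/h_j\}.$$
Every point of this set is within $2h_j$ of $I$. Any point $p$ within $2h_j$ of $I$ satisfies $\rho(\lambda)\le|\lambda-p|+2h_j$, and therefore
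$$(\lambda-p)^2\ge\tfrac12\rho(\lambda)^2-4h_j^2.\tag{1}$$

We prove the following claim by downward induction on $j=k,\dots,0$.

*Claim.* Let $O$ be a set of at most $W_j$ integers in $[-2h_j,2h_j]$. There is a network with one entry and one exit for each $o\in O$, with these properties.

1. For each $o\in O$ and $m\in\Lambda_j(o)$, some path from entry $o$ to exit $o$ has $q(\lambda)=(\lambda-m)^2$.
2. Every path from an entry $o$ to an exit $o'$ is of at least one of two kinds:
   - *clean:* $o=o'$, and $q(\lambda)\ge\operatorname{dist}(\lambda,\Lambda_j(o))^2$ for all $\lambda$;
   - *expensive:* $q(\lambda)\ge\frac12\rho(\lambda)^2+16h_j^2$ for all $\lambda$.

For $j=k$ we have $\Lambda_k(o)=\{o\}$. Use disjoint arcs labeled $(o,o^2)$.

*Construction for $j<k$.* Write $h=h_j$, $W=W_j$ and $H=h_{j+1}=64Wh$. List $O$ as $o_0,o_1,\dots$, and define
$$\mathcal L_i=2o_i+32hi+\tfrac H2\mathbb Z,\qquad A_i=\mathcal L_i\cap[-2H,2H],\qquad B=2h\mathbb Z\cap[-2H,2H].$$
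For $i\ne i'$, a point of $\mathcal L_i$ and a point of $\mathcal L_{i'}$ differ by $2(o_i-o_{i'})+32h(i-i'+Wz)$ for some integer $z$. Since $0<|i-i'|<W$, the last bracket is nonzero. Hence
$$\operatorname{dist}(\mathcal L_i,\mathcal L_{i'})\ge32h-8h=24h.\tag{2}$$
In particular the $A_i$ are disjoint. Let $A$ be their union. We have $|A|\le9W$ and $|B|=128W+1$, so the induction hypothesis applies to both $A$ and $B$.

Call $(a,b)\in A_i\times B$ *linked* if
$$|a-b|\le H/2\qquad\text{and}\qquad\tfrac{a+b}2\in\{o_i,\ o_i+h,\ \dots,\ o_i+H-h\}.$$
Take three level-$(j+1)$ networks, for the offset sets $A$, $B$ and $A$. Scale their labels by $\frac14$, $\frac12$ and $\frac14$. Add the following arcs.

- Join the new entry $o_i$ to each entry $a\in A_i$ of the first network, with label $(0,0)$.
- For each linked pair $(a,b)$, join exit $a$ of the first network to entry $b$ of the second. Also join exit $b$ of the second to entry $a$ of the third. Both arcs have label $(0,-(a-b)^2/8)$.
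- Join each exit $a\in A_i$ of the third network to the new exit $o_i$, with label $(0,0)$.

An entry–exit path consists of three subpaths and two links $(a,b)$ and $(a',b')$. It has
$$q=\tfrac14q_1+\tfrac12q_2+\tfrac14q_3-\tfrac18(a-b)^2-\tfrac18(a'-b')^2.\tag{3}$$
We will use the identity
$$\tfrac14(\lambda-x)^2+\tfrac14(\lambda-y)^2-\tfrac18(x-y)^2=\tfrac12\left(\lambda-\tfrac{x+y}2\right)^2.\tag{4}$$

*Property 1.* Write $m\in\Lambda_j(o_i)$ as $m_0+Hu$, with $m_0\in\{o_i,o_i+h,\dots,o_i+H-h\}$ and $0\le u<R/H$. Choose $a\in\mathcal L_i$ with $|a-m_0|\le H/4$, and put $b=2m_0-a$.

Then $b\in2h\mathbb Z$, $|a-b|\le H/2$, and $|a|,|b|\le2H$. So $(a,b)$ is linked. Use the three subpaths that the induction hypothesis provides for the points $a+Hu$, $b+Hu$ and $a+Hu$. By (3) and (4), the resulting path has $q(\lambda)=(\lambda-m)^2$.

*Property 2, when some subpath is expensive.* By (1), every subpath has $q_i\ge\frac12\rho^2-4H^2$. An expensive subpath exceeds this bound by at least $20H^2$, and its weight in (3) is at least $\frac14$. Each link subtracts at most $H^2/32$. Thus
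$$q\ge\tfrac12\rho^2-4H^2+5H^2-\tfrac1{16}H^2\ge\tfrac12\rho^2+16h^2,$$
and the path is expensive.

*Property 2, when all subpaths are clean.* The subpaths use offsets $a\in A_i$, $b\in B$ and $a'\in A_{i'}$. The whole path runs from entry $o_i$ to exit $o_{i'}$.

Fix $\lambda$. Let $x,y,x'$ be points nearest to $\lambda$ in $\Lambda_{j+1}(a)$, $\Lambda_{j+1}(b)$ and $\Lambda_{j+1}(a')$. Since $x-y\equiv a-b\pmod H$ and $|a-b|\le H/2$, we have $|x-y|\ge|a-b|$. Likewise $|x'-y|\ge|a'-b|$. So (3) and (4) give
$$q(\lambda)\ge\tfrac12(\lambda-p)^2+\tfrac12(\lambda-p')^2,\qquad p=\tfrac{x+y}2,\quad p'=\tfrac{x'+y}2.\tag{5}$$
The point $p$ equals $(a+b)/2$ plus a multiple of $H/2$ lying in $[0,R-H]$. Hence $p\in\Lambda_j(o_i)$. Similarly $p'\in\Lambda_j(o_{i'})$.

If $i=i'$, then (5) shows that the path is clean.

If $i\ne i'$, then $|p-p'|=|x-x'|/2\ge12h$ by (2). The midpoint $\bar p=(p+p')/2$ is within $2h$ of $I$. By (5) and (1),
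$$q(\lambda)\ge(\lambda-\bar p)^2+\tfrac14(p-p')^2\ge\tfrac12\rho(\lambda)^2-4h^2+36h^2,$$
so the path is expensive. This proves the claim.

Now take $j=0$ and $O=\{0\}$, and let $d=\operatorname{dist}(\lambda,\{0,\dots,R-1\})$. A clean path has $q\ge d^2\ge\varphi(d)$. An expensive path also has $q\ge\varphi(d)$, because $d=\rho(\lambda)$ outside $I$ and $d\le\frac12$ inside $I$.

The recursion has depth $k$. Each call makes at most three further calls and adds $O(W_k^2)$ arcs, so the total size is $2^{O(k)}$. All labels are multiples of $2^{-2k-3}$ and have absolute value at most $4R^2$. ∎

## 3. Encoding a formula

Let $k=\lceil\sqrt\nu\rceil$, $U=R_{k+1}-1$ and $Z=\{0,1,\dots,U\}$.

**Lemma 5.** In time $s^{O(1)}2^{O(k)}$ one can construct an integer $1\le T\le s$ and a network $\mathcal V$ whose source–sink paths satisfy the following.

1. Every path has $q_P(\lambda)\ge\varphi(\operatorname{dist}(\lambda,2\mathbb Z))$ for all $\lambda$.
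2. If $\Phi$ is satisfiable, some path has $q_P(\lambda)=(\lambda-m)^2$ for an even integer $m\in[2,U]$.
3. If $\Phi$ is unsatisfiable, every path has $q_P(\lambda)\ge\varphi(\operatorname{dist}(\lambda,Z))+\frac3{4T}$ for all $\lambda$.

**Proof.** Push negations to the leaves of $\Phi$. Read AND as series composition and OR as parallel composition. This gives an acyclic digraph with literals on its arcs. An assignment satisfies $\Phi$ exactly when it satisfies every literal on some source–sink path.

Number the vertices $0,\dots,T$ in topological order. Replace each arc from $i$ to $i'$ by a path of $i'-i$ arcs. One of them carries the literal, and the others carry the constant literal *true*. Every source–sink path now has exactly $T$ arcs.

Divide the variables into $k$ blocks of at most $k$ variables each. Let $p_1,\dots,p_k$ be the first $k$ primes above $2^k$. By Bertrand's postulate, $p_j\le4^k$.

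For an integer $z$, let $\tau(z)$ be the assignment that reads block $j$ from the low-order bits of $z\bmod p_j$. By the Chinese remainder theorem, every assignment equals $\tau(z)$ for some $z$ with $1\le z\le\prod_jp_j\le R_k$.

For a literal $\ell$ in block $j$, taking $j=1$ for *true*, put
$$S_\ell=\{2z:\ 1\le z\le p_jR_k,\ \tau(z)\text{ satisfies }\ell\}\subseteq[1,U-1].$$
This set is a union of at most $p_j$ progressions $2r+2p_j\{0,\dots,R_k-1\}$. By Lemma 4 and the closure properties, a network of size $2^{O(k)}$ represents it.

To obtain $\mathcal V$, replace each arc carrying $\ell$ by a copy of this network with labels scaled by $1/T$. A path through literals $\ell_1,\dots,\ell_T$ satisfies
$$q_P(\lambda)\ge\frac1T\sum_{i=1}^T\varphi(\operatorname{dist}(\lambda,S_{\ell_i})).\tag{6}$$
This gives property 1.

For property 2, choose $z\in[1,R_k]$ such that $\tau(z)$ satisfies $\Phi$. Follow a path of satisfied literals, and in each copy use the path for the point $m=2z$.

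For property 3, let $d=\operatorname{dist}(\lambda,Z)$. Each term of the sum in (6) is at least $\varphi(d)$, because $S_\ell\subseteq Z$. It suffices to find one term that is at least $\varphi(d)+\frac34$.

- Suppose $d\le\frac12$. The interval $(\lambda-1,\lambda+1)$ contains at most one even integer. That integer cannot lie in all the sets $S_{\ell_i}$, since $\Phi$ is unsatisfiable. So some term is at least $\varphi(1)=1\ge\varphi(d)+\frac34$.
- Suppose $d>\frac12$. Then $\lambda\notin[0,U]$. Every term is at least $\varphi(d+1)\ge\varphi(d)+1$. ∎

The labels of $\mathcal V$ have absolute value $2^{O(\nu)}$ and a common denominator $T\cdot2^{O(k)}$.

## 4. Proof of Theorem 1

### 4.1 The path problems

We have $\min_\lambda q_P(\lambda)=Y(P)-X(P)^2$. By Lemma 5, every source–sink path of $\mathcal V$ has $Y\ge X^2$, and some path has equality exactly when $\Phi$ is satisfiable.

Replace $(x_e,y_e)$ by $(Dx_e,D^2y_e)$, where $D$ is a common denominator. This preserves both statements and makes the labels integers.

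Number the vertices topologically. Let $t_e\ge1$ be the difference between the numbers of the endpoints of $e$. Every source–sink path has the same total $t=\sum_{e\in P}t_e$. Put
$$\Gamma=1+\sum_e(|x_e|+|y_e|),\qquad K=3\Gamma t.$$

For (b), take the positive integers
$$\mu_e=Kt_e/t+x_e,\qquad v_e=K^2t_e/t-2Kx_e+y_e.$$
Then $\mu(P)=K+X$ and $v(P)=(K-X)^2+(Y-X^2)$, with $K-X>0$. Hence $\mu(P)+\sqrt{v(P)}\ge2K$, with equality exactly when $Y=X^2$.

The probability of meeting the deadline $2K$ is a strictly increasing function of $(2K-\mu(P))/\sqrt{v(P)}$. This ratio is at most $1$, with equality in the same case.

For (c), take the positive integers
$$a_e=2K^2t_e/t+2Kx_e+y_e,\qquad b_e=2K^2t_e/t-2Kx_e+y_e.$$
Then
$$a(P)\,b(P)=4K^4+4K^2(Y-X^2)+Y^2.$$
Here $Y^2<4K^2$, and $Y-X^2$ is a nonnegative integer. So the product is less than $4K^4+4K^2$ exactly when $Y=X^2$.

### 4.2 Moving one critical value

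Return to the unscaled network $\mathcal V$, and let $\eta=1/(4T)$. Let $\mathcal N$ be the parallel composition of two networks:

- the network from Lemma 4 that represents $Z$;
- the network $\mathcal V$, followed by an arc labeled $(0,-2\eta)$.

**Lemma 6.**

1. If $\Phi$ is unsatisfiable and $P$ is shortest in $\mathcal N$ at some $\lambda\ge-\frac12$, then $X(P)\le\lambda+\frac12$.
2. If $\Phi$ is satisfiable, there is $m\in[2,U]$ such that a path with $X(P)=m$ is shortest at $\lambda^*=m-\frac12-\eta$.

**Proof.** *Part 1.* By Lemma 5(3), $\mathcal N$ represents $Z$. Write $X=X(P)$.

First suppose $\lambda\le U$, and let $z=\lfloor\lambda+\frac12\rfloor\in Z$. The function $\xi\mapsto q_P(\xi)-(\xi-z)^2$ is affine with slope $2(z-X)$. It is at most $0$ at $\lambda$, because $P$ is shortest there. It is at least $0$ at $z+\frac12>\lambda$, because $\mathcal N$ represents $Z$. So the slope is nonnegative, and $X\le z\le\lambda+\frac12$.

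Now suppose $\lambda>U$, and assume $X>\lambda$. Put $\Delta=X-U$. Then
$$q_P(X)\le q_P(\lambda)\le(\lambda-U)^2<\Delta^2.$$
It follows that $q_P(X+\Delta)=\Delta^2+q_P(X)<2\Delta^2\le\varphi(2\Delta)$. But $\operatorname{dist}(X+\Delta,Z)=2\Delta$, a contradiction.

*Part 2.* Take $m$ and the path from Lemma 5(2). At $\lambda^*$ its value in $\mathcal N$ is
$$(\tfrac12+\eta)^2-2\eta=(\tfrac12-\eta)^2.$$
No path through $\mathcal V$ is shorter, by Lemma 5(1), since $\operatorname{dist}(\lambda^*,2\mathbb Z)=\frac12+\eta$. No path through the other network is shorter, since $\operatorname{dist}(\lambda^*,Z)=\frac12-\eta$. ∎

### 4.3 The contract instance

Remove parallel arcs from $\mathcal N$ by subdividing them with zero-labeled arcs. Form a bipartite graph as follows.

- Create $v^{\rm out}$ for every vertex $v$ except the sink, and $v^{\rm in}$ for every vertex except the source.
- For each arc $uv$, add an edge $u^{\rm out}v^{\rm in}$ with the same label.
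- For each internal vertex $v$, add an edge $v^{\rm out}v^{\rm in}$ with label $(0,0)$.

Since $\mathcal N$ is acyclic, perfect matchings correspond bijectively to source–sink paths, with the same sums $X$ and $Y$. Let $n$ be the number of vertices on each side. Define
$$\Gamma=\Big\lceil1+\sum_e(|x_e|+|y_e|)\Big\rceil,\qquad\beta=16TU^2\Gamma,\qquad L=\frac{n\beta}2,\qquad F_e=\beta+2x_e,$$
$$f_e=\frac{F_e}{4L},\qquad c_e=\frac{LF_e-\beta/4+y_e}{8L^2}.$$
All rewards and costs are positive. Every matching has reward at most $(2L+2\Gamma)/(4L)\le1$. Because costs are positive, every best response is a matching.

Write $\alpha=(L+\lambda)/(2L)$ with $\lambda\in[-L,L]$. For a matching $M$, the agent's utility $u_A$ and the principal's utility $u_P$ satisfy
$$8L^2u_A=|M|\,\beta\,(\lambda+\tfrac14)+2X(M)\lambda-Y(M),\tag{7}$$
$$4L^2u_P=(L-\lambda)\,F(M)/2.\tag{8}$$
Among perfect matchings, (7) is maximized exactly by the paths that are shortest at $\lambda$. A perfect matching has $F(M)/2=L+X(M)$.

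We claim that the optimal value of $4L^2u_P$ exceeds $(L+\frac14)^2$ exactly when $\Phi$ is satisfiable.

*Suppose $\Phi$ is unsatisfiable.* There are three cases.

- If $\lambda\le-\frac12$, each edge contributes at most $-\beta|\lambda|/2+2\Gamma|\lambda|<0$ to (7). The agent chooses the empty set, and $u_P=0$.
- If $\lambda>-\frac12$ and the response is not perfect, then $F(M)\le(n-1)\beta+2\Gamma\le2L-2$. So (8) is at most $(L+\frac12)(L-1)<L^2$.
- If $\lambda>-\frac12$ and the response is perfect, Lemma 6(1) bounds (8) by $(L-\lambda)(L+\lambda+\frac12)\le(L+\frac14)^2$.

*Suppose $\Phi$ is satisfiable.* For $\lambda\ge0$, every matching has $|2X(M)\lambda-Y(M)|\le4\Gamma(\lambda+\frac14)$. Since $\beta>8\Gamma$, equation (7) shows that every best response is perfect.

So the path from Lemma 6(2) is a best response at $\lambda^*\in[0,U]\subseteq[0,L]$. Ties favor the principal, and $L\eta\ge2U^2$. Therefore
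$$4L^2u_P\ge(L-\lambda^*)(L+m)=L^2+L(\tfrac12+\eta)-\lambda^*m\ge L^2+\tfrac L2+U^2>(L+\tfrac14)^2.$$

This proves the claim. The principal's utility from a given contract can be found by one weighted matching computation with lexicographic tie-breaking. So an optimal contract determines whether $\Phi$ is satisfiable. All numbers in Section 4 have $O(\nu+\log s)$ bits, and Theorem 1 follows. ∎

### 4.4 Proof of Corollary 2

The bound for formula satisfiability is immediate from Theorem 1.

The defining complete problem for W[SAT] asks whether a formula on $n$ variables has a satisfying assignment with exactly $\kappa$ true variables, where $\kappa$ is the parameter [DF]. Encode the positions of the true variables using $\nu=\kappa\lceil\log_2n\rceil$ bits. Replace variable $i$ by the formula "some position equals $i$", and require the positions to be valid and distinct.

The new formula has polynomial size, and
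$$2^{O(\sqrt{\kappa\log n})}\le2^{O(\kappa)}n^{O(1)}.$$
So a polynomial-time algorithm for any problem in Theorem 1 gives a fixed-parameter algorithm for this problem. This proves part 1.

The same encoding expresses the existence of a clique of size $O(\log n)$ with $\nu=O(\log^2n)$ and $s=n^{O(1)}$. Theorem 1 then produces instances with $N=n^{O(1)}$. This proves part 2. ∎

## 5. Proof of Theorem 3

Let $G$ be the graph, with $n\ge2$. Set
$$r=\big\lceil\sqrt{n\log_2n}\,\big\rceil,\qquad K=16nr,\qquad\varepsilon=n^{1/r}-1=O\!\left(\frac{\log n}r\right).$$

### 5.1 Indices and cuts

For a cycle $C=(e_1,\dots,e_{2j})$ with a specified first edge, define its *index*
$$w_\lambda(C)=\sum_i(-1)^iw_\lambda(e_i).$$
Shifting the first edge by one negates the index.

*Subtracting potentials* $\pi$ means replacing each $w(uv)$ by $w(uv)-\pi(u)-\pi(v)$. This leaves every index unchanged. It changes the weights of all perfect matchings by the same amount.

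Let $\mathcal C$ consist of all cycles of length at most $4r$, with all choices of first edge. Consider the affine functions
$$\lambda\mapsto K\,w_\lambda(C)-j\,w_\lambda(D),\qquad C,D\in\mathcal C,\quad j\in\{-K,\dots,K\}.\tag{9}$$
Cut the real line at the zero of each nonconstant function in (9). Since $|\mathcal C|\le(2n)^{4r+1}$, this leaves $2^{O(r\log n)}$ open intervals. On each interval, every function in (9) has constant sign, possibly zero.

Fix one such interval $J$.

### 5.2 In a subgraph of small diameter, one edge is useless throughout $J$

**Lemma 7.** Let $H$ be a connected subgraph of $G$ that has diameter at most $2r$ and has a perfect matching. At least one of the following holds.

1. For every $\lambda\in J$, all perfect matchings of $H$ have the same weight.
2. There is an edge $e$ such that, for every $\lambda\in J$, no minimum-weight perfect matching of $H$ contains $e$.

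**Proof.** Fix a breadth-first spanning tree of $H$. Its fundamental cycles have even length at most $4r+1$, hence at most $4r$.

For each $\lambda$, subtract potentials so that all tree edges have weight zero. Call the result $\bar w_\lambda$. For a non-tree edge $e$ we have $\bar w_\lambda(e)=w_\lambda(C_e)$, where $C_e\in\mathcal C$ is its fundamental cycle with a suitable first edge.

Fix $\lambda_0\in J$. If $\bar w_{\lambda_0}=0$, then the case $j=0$ of (9) shows that $\bar w_\lambda=0$ throughout $J$. This is alternative 1.

Otherwise, choose a fundamental cycle $D$ and its first edge so that $w_{\lambda_0}(D)=\|\bar w_{\lambda_0}\|_\infty>0$. Then $w_\lambda(D)>0$ throughout $J$. Put
$$u_\lambda=\bar w_\lambda/w_\lambda(D).$$
The weights $u_\lambda$ and $w_\lambda$ have the same optimal perfect matchings in $H$.

Each $u_{\lambda_0}(e)$ lies in $[-1,1]$. By (9), the sign of $u_\lambda(e)-j/K$ is constant on $J$ for every integer $j$ with $|j|\le K$. Hence
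$$\|u_\lambda-u_{\lambda_0}\|_\infty\le1/K\qquad(\lambda\in J).\tag{10}$$

Let $M_0$ be optimal for $u_{\lambda_0}$. By linear programming duality for bipartite matching, we can subtract potentials from $u_{\lambda_0}$ to get weights $\hat u\ge0$ that vanish on $M_0$. The index of $D$ under $\hat u$ is $1$. So some edge $e$ of $D$ has $\hat u(e)\ge1/(4r)$.

Let $M$ be optimal at any $\lambda\in J$. By (10),
$$\hat u(M)=u_{\lambda_0}(M)-u_{\lambda_0}(M_0)\le u_\lambda(M)-u_\lambda(M_0)+\frac{2n}K\le\frac1{8r}.$$
Since $\hat u\ge0$, it follows that $e\notin M$. ∎

### 5.3 A subgraph of large diameter has a small separator

**Lemma 8.** Let $H$ be a connected subgraph of $G$ with vertex set $V$ and diameter greater than $2r$. There is a partition $V=A\sqcup S\sqcup B$ such that $H$ has no edge between $A$ and $B$, and
$$|A|\le|V|/2,\qquad 1\le|S|\le\varepsilon|A|.$$

**Proof.** Two vertices at distance greater than $2r$ have disjoint balls of radius $r$. One of these balls has at most $|V|/2\le n$ vertices. Let $N_i$ be the ball of radius $i$ around its center.

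Since $(1+\varepsilon)^r=n$, some $i<r$ satisfies $|N_{i+1}|\le(1+\varepsilon)|N_i|$. Take $A=N_i$ and $S=N_{i+1}\setminus N_i$, and let $B$ be the rest. The set $S$ is nonempty because $H$ is connected. ∎

### 5.4 Counting pieces

For a subgraph $H$ that has a perfect matching, let $g_H(\lambda)$ be the minimum weight of one. Let $p(H)$ be the number of linear pieces of $g_H$ on $J$. Let $\kappa(H)$ be the largest number of vertices in a component of $H$. For the graph with no vertices, $p=1$ and $\kappa=0$.

We prove
$$p(H)\le\max\{1,|V(H)|\}\cdot n^{\varepsilon\kappa(H)}\tag{11}$$
by induction on the number of vertices plus edges. The graph with no vertices satisfies it. Otherwise there are three cases.

*$H$ is disconnected.* Then $g_H$ is the sum of the functions of its components. The number of pieces of a sum is at most the sum of the numbers of pieces. So (11) follows by induction.

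*$H$ is connected and has diameter at most $2r$.* By Lemma 7, either $p(H)=1$, or $g_H=g_{H-e}$ on $J$ for some edge $e$. Deleting an edge does not increase $\kappa$, so (11) follows.

*$H$ is connected and has diameter greater than $2r$.* Take $A,S,B$ from Lemma 8, and write $V=V(H)$. Classify the perfect matchings by the set $F$ of their edges that meet $S$. There are at most $n^{|S|}\le n^{\varepsilon|A|}$ such sets, and
$$g_H(\lambda)=\min_F\big(w_\lambda(F)+g_{H-V(F)}(\lambda)\big).$$
Each piece of $g_H$ lies on the line of a piece of one of the functions on the right. Since $g_H$ is concave, each line contributes at most one piece. Thus $p(H)\le\sum_Fp(H-V(F))$.

Every component of $H-V(F)$ lies inside $A$ or inside $B$. Since $|A|\le|V|/2$, it has at most $|V|-|A|$ vertices. By induction,
$$p(H)\le n^{\varepsilon|A|}\cdot|V|\cdot n^{\varepsilon(|V|-|A|)}=|V|\,n^{\varepsilon|V|}.$$
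This proves (11).

Summing over all intervals $J$, the number of pieces of $g_G$ on the real line is at most
$$2^{O(r\log n)}\cdot2n\cdot n^{2\varepsilon n}=2^{O(r\log n+n\log^2n/r)}=2^{O(\sqrt n\log^{3/2}n)}.$$

### 5.5 Consequences

Consider the projection $M\mapsto(b(M),a(M))$ of the Birkhoff polytope. The vertices of its lower boundary correspond to the pieces of $\min_M(a(M)+\lambda b(M))$. Negating $a$ handles the upper boundary. This bounds $\sigma_n$.

In a contract instance, the agent's optimal utility is the maximum weight of a matching, not necessarily perfect, under the weights $\alpha f_e-c_e$. Add a mirror copy of the graph with zero weights, and join each vertex to its mirror image by an edge of weight zero. The new graph is bipartite, and every original matching extends to a perfect matching of the same weight. After negating the weights, our bound therefore applies to the number of critical values.

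The Eisner–Severance method lists all critical values with a constant number of best-response computations per value [DFG]. Evaluating these contracts and $\alpha=0$ yields an optimal contract in the stated time. ∎

## 6. What remains open

Corollary 2 answers the polynomial-time question of [DFG] in the negative, assuming FPT ≠ W[SAT]. Theorem 3 rules out $2^{\Omega(n)}$ growth for shadows of the Birkhoff polytope.

I have not determined the exact growth of $\sigma_n$, which lies between $n^{\Omega(\log n)}$ and $2^{O(\sqrt n\log^{3/2}n)}$. Nor have I decided whether the contract problem is NP-hard. The two questions are linked, since a quasi-polynomial bound on $\sigma_n$ would give a quasi-polynomial algorithm for the contract problem.

## References

- **[Awe]** B. Awerbuch. Complexity of network synchronization. *J. ACM*, 1985.
- **[BDFS]** E. Baldwin, P. Dütting, M. Feldman, M. Schlesinger. Combinatorial contracts through demand types. arXiv:2604.15125.
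- **[Car]** P. Carstensen. *The complexity of some problems in parametric linear and combinatorial programming.* PhD thesis, University of Michigan, 1983.
- **[DEFK]** P. Dütting, T. Ezra, M. Feldman, T. Kesselheim. Combinatorial contracts. FOCS 2021.
- **[DEFK2]** P. Dütting, T. Ezra, M. Feldman, T. Kesselheim. Multi-agent combinatorial contracts. SODA 2025.
- **[DF]** R. Downey, M. Fellows. *Fundamentals of Parameterized Complexity.* Springer, 2013.
- **[DFG]** P. Dütting, M. Feldman, Y. Gal-Tzur. Combinatorial contracts beyond gross substitutes. SODA 2024; arXiv:2309.10766.
- **[DFGR]** P. Dütting, M. Feldman, Y. Gal-Tzur, A. Rubinstein. When contracts get complex: information-theoretic barriers. SODA 2026; arXiv:2403.09794.
- **[EFS]** T. Ezra, M. Feldman, M. Schlesinger. Contract design for sequential actions. SODA 2026; arXiv:2403.09545.
- **[FGT]** S. Fenner, R. Gurjar, T. Thierauf. Bipartite perfect matching is in quasi-NC. STOC 2016.
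- **[Gas]** S. Gaspers. Path decompositions of sparse graphs via Gaussian sweeps and faster exponential algorithms. arXiv:2611.05146.
- **[GR]** K. Gajjar, J. Radhakrishnan. Parametric shortest paths in planar graphs. FOCS 2019; arXiv:1811.05115.
- **[HSS]** M. Hoefer, C. Schecker, K. Schewior. Designing exploration contracts. arXiv:2403.02317.
- **[HY]** P. Hrubeš, A. Yehudayoff. Shadows of Newton polytopes. *Israel J. Math.* 256 (2023), 311–343.
- **[KW]** W. Kern, G. Woeginger. Quadratic programming and combinatorial minimum weight product problems. *Math. Programming*, 2007.
- **[Mat]** T. Matsui. NP-hardness of linear multiplicative programming and related problems. *J. Global Optimization*, 1996.
- **[MS]** K. Mulmuley, P. Shah. A lower bound for the shortest path problem. *J. Comput. System Sci.*, 2001.
- **[NKBM]** E. Nikolova, J. Kelner, M. Brand, M. Mitzenmacher. Stochastic shortest paths via quasi-convex maximization. ESA 2006.
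- **[Tar]** É. Tardos. A strongly polynomial minimum cost circulation algorithm. *Combinatorica*, 1985.
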